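\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcounter{spar}[subsection]
\newcommand{\sparagraph}[1]{\refstepcounter{spar}\vskip 1em\noindent{\bf \Alph{spar}. #1}}

\def\k{\mathbf{k}}
\def\ZZ{\mathbb{Z}}
\def\gl{\mathfrak{gl}}
\def\n{\mathfrak{n}}
\def\u{\mathfrak{u}}
\def\Hom{\operatorname{Hom}}
\def\Com{\operatorname{Com}}

\begin{document}

\title{A short proof of the simple spectrum theorem\\ for derived varieties of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\addtocounter{section}{-1}

\section{Introduction}

\sparagraph{The object of study.}
Let $V^\bullet$ be a finite-dimensional graded vector space over a field $\k$ of characteristic $0$. The differentials on $V^\bullet$ form an affine variety $\Com(V^\bullet)$, on which the group $\prod GL(V^i)$ acts. The coordinate ring of this variety has {\em simple spectrum}: no irreducible representation occurs in it twice \cite{DS}.

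Kapranov and Pimenov \cite{KP} realized this ring as $H^0$ of a dg-algebra $A^\bullet(V^\bullet)$, the algebra of functions on the derived variety of complexes. Their main theorem says that the whole cohomology of $A^\bullet(V^\bullet)$ has simple spectrum. The purpose of this paper is to prove that theorem by a single induction on the number of the spaces $V^i$.

\sparagraph{Kostant's theorem and earlier work.}
The theorem is a statement about $H^\bullet(\n,\k)$, where $\n$ is the nilpotent radical of a parabolic subalgebra of $\gl(m|n)$ with purely even Levi subgroup. For $n=0$ it is a case of Kostant's theorem \cite{K}.

The proof in \cite{KP}, the only one we know of, starts from the standard Borel subalgebra. It reaches the other Borel subalgebras through odd reflections, and then passes to parabolics. To follow the cohomology through an odd reflection, it uses an explicit formula for Euler characteristics, the indecomposable representations of $\mathfrak{sl}(1|1)$, and formality and localization for mixed complexes.

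The cohomology with coefficients in a Schur functor $\Sigma^\lambda(\k^{m|n})$ was found by Cheng and Zhang \cite{CZ} for the parabolic with Levi subalgebra $\gl(m)\oplus\gl(n)$; see also \cite{CKL}. Such formulas are instances of super duality \cite{CL}. So is our Proposition \ref{prop:two}, which we do not claim as new, although we prove it directly. The device used in its proof, passing from even spaces to superspaces through the symmetric groups, goes back to \cite{BR,Se}; a recent account is in \cite[\S1]{KS}. Super duality was combined with odd reflections to treat arbitrary Borel subalgebras in the proof of Brundan's conjecture \cite{CLW}. Our contribution is the observation that Proposition \ref{prop:two} can be iterated, and that this alone proves the theorem.

\sparagraph{Structure of the paper and the method of the proof.}
We strengthen the theorem by allowing any Schur functor $\Sigma^\lambda(V)$ as coefficients. Write $V=E\oplus W$, where $E$ is the last of the spaces $V^i$. After a change of parity we may assume $E$ even. Then $\u=\Hom(W,E)$ is an abelian ideal of $\n$, and the cohomology of $\u$ is a sum of terms
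\[
\Sigma^\mu(W)\otimes(\text{an irreducible representation of } GL(E)).
\]
The first factors are again Schur functors, so the inductive assumption applies to them. The second factors are pairwise non-isomorphic, so no multiplicities arise. The treatment of the standard Borel subalgebra in \cite[\S4.1]{KP} also begins with the cohomology of an abelian ideal. With our choice of ideal and coefficients the step can be repeated for every parabolic, and no odd reflection is needed.

Section \ref{sec:def} states the results. Section \ref{sec:rec} recalls the classical facts we use: basic properties of Schur functors, and Kostant's theorem for a maximal parabolic of the ordinary Lie algebra $\gl(N)$. The proof occupies Section \ref{sec:proof}. Section \ref{sec:spec} is a complement, which lists the representations that occur and their degrees. No result of \cite{KP} is used.

\numberwithin{equation}{subsection}

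\section{Definitions and framework}\label{sec:def}

\subsection{Lie superalgebra framework}

Tensor operations on superspaces follow the Koszul sign rule. The cochain complex of a Lie superalgebra $\mathfrak a$ with coefficients in a module $M$ is $C^\bullet(\mathfrak a,M)=\Lambda^\bullet(\mathfrak a^*)\otimes M$.

By a {\em block space} we mean a finite-dimensional superspace with an ordered decomposition
\[
V=V^1\oplus\cdots\oplus V^s
\]
in which each $V^i$ is purely even or purely odd. Zero blocks are allowed. Put
\[
\n(V)=\bigoplus_{i<j}\Hom(V^i,V^j)\subset\gl(V),\qquad L(V)=\prod_{i=1}^s GL(V^i).
\]
Thus $L(V)$ is an ordinary reductive group. A parabolic subalgebra of $\gl(m|n)$ is called {\em even} if its Levi subgroup is purely even. Up to conjugation, these are the algebras of block triangular operators on block spaces $V\simeq\k^{m|n}$. The nilpotent radical is then $\n(V)$ and the Levi subgroup is $L(V)$.

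For a dominant weight $\alpha=(\alpha_1\geq\cdots\geq\alpha_r)\in\ZZ^r$ we write $R_\alpha$ for the irreducible representation of $GL(r)$ with highest weight $\alpha$, and $|\alpha|=\sum\alpha_a$. The irreducible representations of $L(V)$ are the products
\[
R_{[\alpha]}=R_{\alpha^{(1)}}\otimes\cdots\otimes R_{\alpha^{(s)}},\qquad [\alpha]=(\alpha^{(1)},\dots,\alpha^{(s)}).
\]
Multiplicities in cohomology are always counted over all degrees and both parities together.

\subsection{The derived variety of complexes and the main theorem}\label{subsec:main}

Let $V^\bullet$ be a graded vector space, which we may assume to lie in degrees $1,\dots,s$. Giving $V^i$ the parity of $i$, we obtain a block space $V$. The Lie superalgebra $\n=\n(V)$ is then $\ZZ$-graded, with $\Hom(V^i,V^j)$ in degree $j-i$. The derived variety of complexes is the spectrum of its Chevalley--Eilenberg dg-algebra
\[
A^\bullet(V^\bullet)=S^\bullet(\n^*[-1]).
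\]
This is the complex $C^\bullet(\n,\k)$ with a different grading: a $p$-cochain of type $R_{[\alpha]}$ is given the degree $p+\sum_i i\,|\alpha^{(i)}|$.

The following is Theorem 1.3.7 of \cite{KP}.

\begin{thm}\label{thm:main}
{\rm (a)} For every $V^\bullet$, the $\prod GL(V^i)$-module $H^\bullet(A^\bullet(V^\bullet))$ has simple spectrum.

{\rm (b)} If $\n$ is the nilpotent radical of an even parabolic subalgebra of $\gl(m|n)$, then $H^\bullet(\n,\k)$ has simple spectrum as a module over the Levi subgroup.
\end{thm}

By what was said above, both parts follow from the case $\lambda=\varnothing$ of the next statement. The Schur functors $\Sigma^\lambda$ are defined in \S\ref{subsec:schur}.

\begin{thm}\label{thm:coeff}
For every block space $V$ and every partition $\lambda$, the $L(V)$-module $H^\bullet(\n(V),\Sigma^\lambda(V))$ has simple spectrum.
\end{thm}

\section{Recollections}\label{sec:rec}

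\subsection{Schur functors}\label{subsec:schur}

For a partition $\lambda$ we denote by $\ell(\lambda)$ the number of its nonzero parts, by $\lambda'$ its transpose, and by $M_\lambda$ the corresponding irreducible representation of the symmetric group $S_{|\lambda|}$. For a superspace $V$ put
\[
\Sigma^\lambda(V)=V^{\otimes|\lambda|}\otimes_{S_{|\lambda|}}M_\lambda .
\]
This is a $\gl(V)$-module, and $\Sigma^\varnothing(V)=\k$. If $V$ is even, then by Schur--Weyl duality $\Sigma^\lambda(V)$ is $R_\lambda$ when $\ell(\lambda)\leq\dim V$, and is zero otherwise.

Let $\Pi V=V\otimes\k^{0|1}$ be $V$ with the opposite parity. The map $x\mapsto x\otimes1$ identifies $\gl(V)$ with $\gl(\Pi V)$. For a block space it also identifies $\n(V)$ with $\n(\Pi V)$ and $L(V)$ with $L(\Pi V)$. The symmetric group acts on a tensor power of $\k^{0|1}$ by the sign character, and $M_\lambda\otimes\operatorname{sgn}\simeq M_{\lambda'}$. Hence $\Sigma^\lambda(V)\simeq\Sigma^{\lambda'}(\Pi V)$ up to parity, and we get an isomorphism of $L(V)$-modules
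\begin{equation}\label{eq:parity}
H^p(\n(V),\Sigma^\lambda(V))\simeq H^p(\n(\Pi V),\Sigma^{\lambda'}(\Pi V)).
\end{equation}

\subsection{Kostant's theorem for two blocks}

Fix a partition $\lambda=(\lambda_1,\lambda_2,\dots)$ and an integer $r\geq0$. Let $I=\{i_1<\cdots<i_r\}$ be a set of positive integers, and let $j_1<j_2<\cdots$ be the remaining positive integers. Define
\begin{equation}\label{eq:data}
\alpha(I)_a=\lambda_{i_a}-i_a+a,\qquad
\mu(I)_b=\lambda_{j_b}-j_b+r+b,\qquad
q(I)=\sum_{a=1}^r(i_a-a).
\end{equation}
The sequence $\lambda_i-i$ is strictly decreasing, and $j_b=r+b$ for large $b$. So $\alpha(I)$ is a dominant weight of $GL(r)$ and $\mu(I)$ is a partition. Moreover,
\begin{equation}\label{eq:inj}
\text{the map } I\longmapsto\alpha(I)\text{ is injective,}
\end{equation}
because $\alpha(I)_a-a=\lambda_{i_a}-i_a$ determines $i_a$.

Below, $X[-q]$ means $X$ placed in cohomological degree $q$.

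\begin{thm}[Kostant {\cite[Theorem 5.14]{K}}]\label{thm:kostant}
Let $E$ and $W$ be even spaces of dimensions $r$ and $N$, with $\ell(\lambda)\leq r+N$. As a $GL(W)\times GL(E)$-module,
\[
H^\bullet\bigl(\Hom(W,E),\Sigma^\lambda(E\oplus W)\bigr)\simeq
\bigoplus_{I\subset\{1,\dots,r+N\},\ |I|=r}\Sigma^{\mu(I)}(W)\otimes R_{\alpha(I)}[-q(I)].
\]
\end{thm}

This is the usual sum over shuffles $w$, written out. Take $\rho=(-1,\dots,-r-N)$, and let $w$ be the shuffle that moves the entries with indices in $I$ to the front. Then $w$ has length $q(I)$, and $w(\lambda+\rho)-\rho=(\alpha(I),\mu(I))$. The complex is defined over $\mathbb Q$, so the statement holds over $\k$.

\section{Proof of the Simple Spectrum Theorem}\label{sec:proof}

\subsection{Two blocks, one of them a superspace}

\begin{prop}\label{prop:two}
Let $E$ be an even space of dimension $r$, let $W$ be any finite-dimensional superspace, and put $\u=\Hom(W,E)$. The complex $C^\bullet(\u,\Sigma^\lambda(E\oplus W))$ is homotopy equivalent, compatibly with the actions of $\gl(W)$ and $GL(E)$, to the complex with zero differential
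\[
\bigoplus_I\Sigma^{\mu(I)}(W)\otimes R_{\alpha(I)}[-q(I)].
\]
Here $I$ runs over all $r$-element sets of positive integers.
\end{prop}

\noindent{\em Proof:} Fix $E$ and $\lambda$, put $l=|\lambda|$, and denote the complex by $C^\bullet(W)$. We first show that
\begin{equation}\label{eq:K}
C^\bullet(W)\simeq\bigoplus_{d\geq0}W^{\otimes d}\otimes_{S_d}K_d^\bullet
\end{equation}
for certain finite-dimensional complexes $K_d^\bullet$ of $S_d\times GL(E)$-modules which do not depend on $W$.

Since $\u^*=W\otimes E^*$, the space $C^p(W)$ is the space of $S_p\times S_l$-coinvariants in
\[
P^p(W)=(W\otimes E^*)^{\otimes p}\otimes(E\oplus W)^{\otimes l}\otimes M_\lambda,
\]
where the action of $S_p$ is twisted by the sign. As $\u$ is abelian, the differential consists only of the term given by the action of $\u$. Let $(e_a)$ and $(e^a)$ be dual bases of $E$ and $E^*$. Then the differential is induced by the map $\partial\colon P^p(W)\to P^{p+1}(W)$ sending $\omega\otimes v_1\otimes\cdots\otimes v_l\otimes z$ to
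\[
(-1)^p\sum_{i:\,v_i\in W}\ \sum_{a=1}^r\pm\,\omega\otimes(v_i\otimes e^a)\otimes
v_1\otimes\cdots\otimes v_{i-1}\otimes e_a\otimes v_{i+1}\otimes\cdots\otimes v_l\otimes z.
\]
Here each $v_i$ is a homogeneous vector of $E$ or of $W$, and $\pm$ is the Koszul sign for moving $v_i$ past $v_1,\dots,v_{i-1}$.

Expand $(E\oplus W)^{\otimes l}$ and use bases of the even spaces $E$, $E^*$ and $M_\lambda$. This writes $P^p(W)$ as a direct sum of tensor powers $W^{\otimes d}$, indexed by a set independent of $W$. The map $\partial$ and the actions of $S_p\times S_l$ and $GL(E)$ preserve $d$, and on the factors from $W$ they act only by permutations. So they are given by matrices with entries in $\k[S_d]$, and these matrices do not depend on $W$.

Now let $K_d^\bullet\subset C^\bullet(\k^d)$ be the subcomplex of weight $(1,\dots,1)$ for the diagonal torus of $GL(d)$, with $S_d$ acting by permuting the basis of $\k^d$. The subspace of this weight in $(\k^d)^{\otimes d}$ is $\k[S_d]$. Thus $K_d^\bullet$ is obtained from the above description by replacing each $W^{\otimes d}$ with $\k[S_d]$ and taking coinvariants. The functor $W^{\otimes d}\otimes_{S_d}(-)$ undoes this replacement and commutes with coinvariants. This proves \eqref{eq:K}.

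Representations of $S_d\times GL(E)$ are completely reducible. So $K_d^\bullet$ is the direct sum of a contractible complex and of its cohomology, which we write as $\bigoplus_{|\mu|=d}M_\mu\otimes H_\mu^\bullet$. By \eqref{eq:K}, the complex $C^\bullet(W)$ is equivariantly homotopy equivalent to
\[
\bigoplus_\mu\Sigma^\mu(W)\otimes H_\mu^\bullet,
\]
where the graded $GL(E)$-modules $H^\bullet_\mu$ do not depend on $W$.

To find $H_\mu^\bullet$ we may therefore take $W$ even, of dimension $N\geq\max(\ell(\lambda),\ell(\mu))$. Theorem \ref{thm:kostant} shows that $H_\mu^\bullet$ is the sum of the $R_{\alpha(I)}[-q(I)]$ over all $I\subset\{1,\dots,r+N\}$ with $\mu(I)=\mu$. The condition $I\subset\{1,\dots,r+N\}$ can be omitted. Indeed, if it fails, then $j_{N+1}\leq r+N$, so $\mu(I)_{N+1}\geq1$ and $\mu(I)\neq\mu$. \qed

\subsection{Arbitrary parabolic}

\noindent{\em Proof of Theorem \ref{thm:coeff}:} We use induction on the number $s$ of blocks, for all $\lambda$ at once. If $s=0$, the cohomology is $\Sigma^\lambda(0)$, which is $\k$ for $\lambda=\varnothing$ and zero otherwise.

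Let $s>0$. By \eqref{eq:parity} we may assume that the last block $E=V^s$ is even. Put $W=V^1\oplus\cdots\oplus V^{s-1}$ and $\u=\Hom(W,E)$. Then
\[
\n(V)=\n(W)\ltimes\u,\qquad L(V)=L(W)\times GL(E).
\]
As for any semidirect sum, $C^\bullet(\n(V),\Sigma^\lambda(V))$ is the total complex of the double complex
\[
C^\bullet\bigl(\n(W),\,C^\bullet(\u,\Sigma^\lambda(V))\bigr).
\]
The homotopy equivalence of Proposition \ref{prop:two} commutes with $\n(W)\subset\gl(W)$ and with the connected group $L(V)$. So it can be applied to the inner complex, and we obtain an isomorphism of $L(V)$-modules
\begin{equation}\label{eq:rec}
H^p(\n(V),\Sigma^\lambda(V))\simeq\bigoplus_I H^{p-q(I)}\bigl(\n(W),\Sigma^{\mu(I)}(W)\bigr)\otimes R_{\alpha(I)}.
\end{equation}
Take the sum over all $p$. By the inductive assumption, the summand corresponding to each $I$ has simple spectrum. By \eqref{eq:inj}, different summands involve different representations of $GL(E)$, and so have no constituent in common. Hence the sum has simple spectrum. \qed

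\vskip .2cm

This also completes the proof of Theorem \ref{thm:main}.

\section{The spectrum}\label{sec:spec}

For trivial coefficients, the representations that occur are described in \cite[\S2]{KP} by a signed sum over matchings. Iterating \eqref{eq:rec} gives a description without cancellations, which also records the degrees.

\subsection{Formulation of the result}

For a partition $\lambda$ and $c\in\ZZ$ consider the classical Maya diagram
\[
X(\lambda,c)=\{c+\lambda_i-i\mid i\geq1\}\subset\ZZ .
\]
Its complement in $\ZZ$ is $\{c-1-\lambda'_j+j\mid j\geq1\}$, see \cite[I.(1.7)]{Mac}.

Let $V$ be a block space, let $r_k=\dim V^k$, and let $c_k$ be the even dimension of $V^1\oplus\cdots\oplus V^k$ minus its odd dimension. Given $[\alpha]$, start from $X_0=\ZZ_{<0}$ and carry out the following steps for $k=1,\dots,s$.

\begin{itemize}
\item If $V^k$ is even, put $B_k=\{c_k+\alpha^{(k)}_a-a\mid 1\leq a\leq r_k\}$. Require $B_k\cap X_{k-1}=\varnothing$ and put $X_k=X_{k-1}\cup B_k$. Let $q_k$ be the number of pairs $x<y$ with $x\in B_k$ and $y\in X_{k-1}$.

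\item If $V^k$ is odd, put $B_k=\{c_k-1-\alpha^{(k)}_a+a\mid 1\leq a\leq r_k\}$. Require $B_k\subset X_{k-1}$ and put $X_k=X_{k-1}\setminus B_k$. Let $q_k$ be the number of pairs $x>y$ with $x\in B_k$ and $y\in\ZZ\setminus X_{k-1}$.
\end{itemize}
We call $[\alpha]$ {\em admissible} if all the requirements are met.

\begin{thm}\label{thm:explicit}
The representation $R_{[\alpha]}$ occurs in $H^\bullet(\n(V),\Sigma^\lambda(V))$ if and only if $[\alpha]$ is admissible and $X_s=X(\lambda,c_s)$. It then occurs once, in degree $q_1+\cdots+q_s$.
\end{thm}

\noindent{\em Proof:} The case $s=0$ is clear. The involution $X\mapsto\{-1-y\mid y\notin X\}$ on subsets of $\ZZ$ fixes $X_0$ and takes $X(\lambda,c)$ to $X(\lambda',-c)$. It transforms the steps for $V$ into those for $\Pi V$ and preserves the numbers $q_k$. So by \eqref{eq:parity} we may again assume that $V^s$ is even.

The sets $I$ in \eqref{eq:rec} correspond bijectively to the $r_s$-element subsets
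\[
B=\{c_s+\lambda_i-i\mid i\in I\}\subset X(\lambda,c_s).
\]
By \eqref{eq:data} we have
\[
B=\{c_s+\alpha(I)_a-a\mid 1\leq a\leq r_s\},\qquad X(\lambda,c_s)\setminus B=X(\mu(I),c_{s-1}),
\]
and $q(I)$ is the number of pairs $x<y$ with $x\in B$ and $y\in X(\mu(I),c_{s-1})$. The claim now follows from \eqref{eq:rec} by induction on $s$. \qed

\subsection{An example}

\begin{ex}
Let $V^1=V^2=V^3=V^4=\k$, with $V^i$ of the parity of $i$, and let $\lambda=\varnothing$. We must remove a point from $\ZZ_{<0}$, add one, remove one and add one, so as to return to $\ZZ_{<0}$. There are two ways of doing this.

\begin{itemize}
\item Remove and restore $-1-a$, then remove and restore $-1-b$, where $a,b\geq0$. This gives the weight $(a,-a,b,-b)$.
\item Remove $-1-a$, add $b-1$, remove $b-1$ and restore $-1-a$, where $a\geq0$ and $b\geq1$. This gives the weight $(a,b,-b,-a)$.
\end{itemize}
In both cases the class lies in $H^{a+b}(\n,\k)$. By \S\ref{subsec:main}, its degree in $A^\bullet(V^\bullet)$ is $0$ in the first case and $-2a$ in the second. This agrees with the direct computation in \cite[\S1.1]{KP}.
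\end{ex}

\end{document}
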